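\documentclass[12pt, a4paper]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wtl}[1]{\widetilde{#1}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title{On flats in a CAT(0) triangle-square complex\\ glued by translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
M. Kandybo disproved two conjectures of R. Levitt and J. McCammond by finding a compact locally CAT(0) triangle-square complex whose universal cover contains a radial flat and infinitely many thoroughly crumpled flats. We give a shorter proof of his theorem. Our complex consists of two triangles, three squares and a hexagon, with parallel sides glued by translations. Every edge-to-edge tiling of the plane by translates of these six polygons embeds isometrically in the universal cover, so the flats need no individual treatment. The link condition follows from a parity argument.
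\end{abstract}

\section{Introduction}

A compact nonpositively curved complex built only of equilateral triangles, or only of squares, has a biautomatic fundamental group. This was proved by S. Gersten and H. Short \cite{gs}. R. Levitt and J. McCammond \cite{lm} conjectured that the same holds when both shapes are allowed, and proposed a system of geodesics with which to prove it.

The behaviour of these geodesics depends on the flat planes in the universal cover. This led to two further conjectures about a compact locally CAT(0) triangle-square complex $X$ (9.4 and 11.1 in \cite{lm}, quoted here as in \cite{kandybo}). The first says that $\wtl{X}$ contains no intrinsically aperiodic flat. The second says that it contains only finitely many thoroughly crumpled flats up to isomorphism. M. Kandybo \cite{kandybo} refuted both with the following theorem, of which we give a simpler proof.

\textbf{Main Theorem}\\
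\textit{There is a compact locally CAT(0) triangle-square complex $X$ whose universal cover contains, as isometrically embedded subcomplexes, a radial flat and infinitely many pairwise non-isomorphic thoroughly crumpled flats.}

The proof in \cite{kandybo} defines a complex by a table of edge identifications and checks the link condition on a drawing. It then maps the flats to the complex by labeling their edges, using coordinates for the radial flat and a fundamental polygon for the crumpled ones. Finally, these maps are seen to be injective on links, and CAT(0) geometry shows that their lifts are embeddings.

We use Kandybo's flats, and the six polygons from which he builds his second example $X_2$. What is new is the gluing: we identify parallel sides by translations. This has three consequences.
\begin{itemize}
\item No labelings have to be constructed, since the direction of an edge determines its image. All the flats are handled at once.
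\item The universal cover has a $1$-Lipschitz map to the plane that undoes the lift of any tiling. So the lifts are isometric embeddings, with no appeal to links or curvature.
\item The link is an explicit graph on $\ZZ/12$, and the link condition is proved in a few lines.
\end{itemize}

Building a complex out of a set of tiles is an old idea. The fundamental group of our complex is a tiling group in the sense of J. Conway, and lifting tilings to its Cayley complex goes back to \cite{cl} and \cite{thurston}. Tile sets were used to produce aperiodic flats in nonpositively curved square complexes by D. Wise \cite{wise} and by J. Kari and P. Papasoglu \cite{kp}. The map to the plane is the usual developing map of a space glued by translations.

The paper has $5$ sections. Section \ref{preliminaries} recalls the definitions and the link condition, which is the only substantial result quoted in the proof. In section \ref{flats} we prove the embedding lemma and construct the flats. Section \ref{example} presents the complex and completes the proof. Section \ref{final} contains remarks that the proof does not need.

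\section{Preliminaries}\label{preliminaries}

We work with finite $2$-dimensional Euclidean polyhedral complexes and their covers, with the usual length metric (see chapter I.7 of \cite{bh}). Two sides of the same polygon may be identified. A \textit{triangle-square complex} is such a complex whose $2$-cells are equilateral triangles and squares with sides of length $1$. We call a regular polygon with sides of length $1$ a \textit{unit} polygon.

The \textit{link} $\Lk(v,X)$ of a vertex $v$ is a metric graph. It has a vertex for each oriented edge starting at $v$, and an \textit{arc} of length $\theta$ for each angle of size $\theta$ that a polygon has at $v$. The following criterion combines Theorem II.5.2 and Lemma II.5.6 of \cite{bh}.

\begin{thm}[Gromov link condition]\label{link_condition}
A finite $2$-dimensional Euclidean polyhedral complex is locally CAT(0) if and only if no vertex link contains an injective loop of length less than $2\pi$.
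\end{thm}

The next two definitions come from \cite{lm}. We use them in the form given in \cite{kandybo}.

\begin{df}[flats, corners and regions]
A \textit{flat} is a triangle-square complex isometric to the Euclidean plane. A \textit{corner} of a flat is a vertex lying in three triangles and in two squares that have no common edge. A \textit{region} is a maximal union of $2$-cells of one shape in which any two cells are joined by a chain of cells, consecutive ones sharing an edge.
\end{df}

\begin{df}[types of flats]
A flat with a corner is \textit{radial} if one of its regions is unbounded. It is \textit{thoroughly crumpled} if the numbers of cells in its regions have a common finite bound. A flat is \textit{intrinsically aperiodic} if it has no cocompact cellular action of $\ZZ^2$.
\end{df}

Throughout, we identify the plane with $\CC$ and put $\zeta=e^{i\pi/6}$. For $k\in\ZZ/12$ we say that the vector $\zeta^k$ has \textit{direction} $k$. A direction is \textit{even} or \textit{odd} according to the parity of $k$.

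\section{Flats and tilings}\label{flats}

We begin with a complex that can be formed from any set of tiles.

\begin{df}[tile complex]
Let $\cP$ be a finite set of convex polygons in $\CC$ with all sides of length $1$, no two of which are translates of each other. The complex $X(\cP)$ is obtained from their disjoint union by identifying all vertices to one point and gluing every two parallel sides by a translation. A \textit{$\cP$-tiling} is an edge-to-edge tiling of $\CC$ by translates of members of $\cP$.
\end{df}

\begin{lm}[embedding tilings]\label{embedding}
Let $X=X(\cP)$. For every $\cP$-tiling there is an isometric embedding $\CC\to\wtl{X}$ that maps each tile onto a $2$-cell.
\end{lm}

\begin{proof}
Translate each tile onto the corresponding member of $\cP$ and project it to $X$. These maps agree on common sides and vertices, by the definition of the gluing. They therefore define a continuous map $\CC\to X$, which lifts to a map $\varphi\colon\CC\to\wtl{X}$. The map $\varphi$ takes tiles onto $2$-cells and preserves the lengths of paths, so it is $1$-Lipschitz.

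Next we define a map $D\colon\wtl{X}\to\CC$. Since the gluing is by translations, each oriented edge of $X$, and hence of $\wtl{X}$, carries a well-defined vector in $\CC$. These vectors sum to zero around every $2$-cell. As $\wtl{X}$ is simply connected, they sum to zero along every closed edge path. For a vertex $w$ we may thus let $D(w)$ be the sum along any edge path from a fixed base vertex to $w$. Each $2$-cell is a copy of some $P\in\cP$, and on its vertices $D$ agrees with a translation of $P$. Extend $D$ over the cell by this translation. The extensions agree on common edges, where they are affine. Since $D$ is an isometry on each cell, it is $1$-Lipschitz.

The composition $D\circ\varphi$ is continuous and is a translation on each tile, so it is a single translation of $\CC$. Hence for all $z,z'\in\CC$ we have
\[
|z-z'|=|D\varphi(z)-D\varphi(z')|\leqslant d(\varphi(z),\varphi(z'))\leqslant |z-z'|. \qedhere
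\]
\end{proof}

We now construct the flats. In \cite{kandybo} they are called $F_n$ and $F$. Here $F$ appears as the case $n=\infty$.

\begin{df}[the flats $F_n$]\label{def_flats}
For an integer $n\geqslant1$, take the standard tiling of $\CC$ by equilateral triangles of side $n+\sqrt3$, with sides in even directions. For $n=\infty$, take instead the six sectors cut out by the rays from $0$ in even directions.

In each of these triangles or sectors $C$, let $C'$ be the set of points at distance at least $\frac12$ from $\partial C$. From each vertex of $C'$ drop perpendiculars to the two nearest sides of $C$ (see figure \ref{dissection}). This cuts $C$ into $C'$, a strip of width $\frac12$ along each side, and a kite at each vertex $w$. The vertex of $C'$ next to $w$ lies on the bisector at distance $1$ from $w$, and the feet of its perpendiculars are at distance $\frac{\sqrt3}{2}$ from $w$. Joining the two strips along each side and the six kites around each vertex, we divide the plane into \textit{pieces} of three kinds:
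\begin{itemize}
\item the sets $C'$, which are equilateral triangles of side $n$ (sectors if $n=\infty$) with sides in even directions;
\item rectangles of size $1\times n$ (half-strips if $n=\infty$), whose two sides of length $n$ are sides of sets $C'$;
\item unit hexagons with vertices $w+\zeta^k$, $k$ odd, whose sides are the ends of the rectangles.
\end{itemize}
Cutting each $C'$ into unit triangles and each rectangle into unit squares gives an edge-to-edge tiling $T_n$. The flat $F_n$ is obtained from $T_n$ by cutting each hexagon into six unit triangles.
\end{df}

\begin{figure}[!ht]
\centering
\newcommand{\bigcell}{
  \fill[blue!20] (0,0)--(3.732,0)--(1.866,3.232)--cycle;
  \fill[yellow!25] (0.866,0)--(2.866,0)--(2.866,0.5)--(3.299,0.75)--(2.299,2.482)
     --(1.866,2.232)--(1.433,2.482)--(0.433,0.75)--(0.866,0.5)--cycle;
  \filldraw[fill=red!15, thick] (0.866,0.5)--(2.866,0.5)--(1.866,2.232)--cycle;
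  \draw[thick] (0.866,0)--(0.866,0.5)--(0.433,0.75)
     (2.866,0)--(2.866,0.5)--(3.299,0.75)
     (1.433,2.482)--(1.866,2.232)--(2.299,2.482);
  \draw[black!50, dashed] (0,0)--(3.732,0)--(1.866,3.232)--cycle;}
\begin{tikzpicture}[scale=1.2, baseline=(current bounding box.center)]
  \bigcell
  \node at (1.866,1.08) {$C'$};
  \node[below left] at (0,0) {$w$};
  \node[below] at (0.433,0) {$\frac{\sqrt3}{2}$};
  \node[below] at (1.866,0) {$n$};
  \node[below] at (3.299,0) {$\frac{\sqrt3}{2}$};
\end{tikzpicture}\hspace{1.2cm}
\begin{tikzpicture}[scale=0.75, baseline=(current bounding box.center)]
  \foreach \ang in {0,60,...,300}{\begin{scope}[rotate=\ang]\bigcell\end{scope}}
\end{tikzpicture}
\caption{Left: the dissection of $C$. Right: six copies of it around a vertex.}
\label{dissection}
\end{figure}

\begin{lm}\label{types}
The flat $F_\infty$ is radial. The flats $F_1,F_2,\ldots$ are thoroughly crumpled and pairwise non-isomorphic.
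\end{lm}

\begin{proof}
Around a vertex of a hexagon we see, in cyclic order, two triangles, a square, a triangle and a square. So every $F_n$ has a corner. Whenever two pieces share a side, exactly one of them is made of squares. Hence the regions of $F_n$ are exactly the pieces. For $n=\infty$ some of them are unbounded. For finite $n$ they have $n^2$, $n$ or $6$ cells, and $n$ is recovered as the number of cells in a region made of squares.
\end{proof}

\section{The example}\label{example}

Let $\cP$ consist of the following six polygons:
\begin{itemize}
\item the unit triangles $\Delta=\conv\{0,1,\zeta^2\}$ and $-\Delta$, whose sides have even directions;
\item the unit squares spanned by $\zeta^j$ and $\zeta^{j+3}$, for $j=0,1,2$;
\item the unit hexagon $\conv\{\zeta^k : k\text{ odd}\}$, whose sides have odd directions.
\end{itemize}
Put $X=X(\cP)$ and let $v$ be its only vertex. Cutting the hexagon into six unit triangles does not change the metric, and it makes $X$ a compact triangle-square complex. We check the curvature before making this cut.

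\begin{lm}\label{curvature}
The complex $X$ is locally CAT(0).
\end{lm}

\begin{proof}
An oriented edge of $X$ is determined by its direction, so the vertex set of $\Lk(v,X)$ is $\ZZ/12$. The arcs are as follows.
\begin{itemize}
\item The triangles give an arc $\{k,k+2\}$ of length $\frac\pi3$ for each even $k$. These form one circle $(0,2,4,6,8,10)$ of length $2\pi$.
\item The hexagon gives an arc $\{k,k+4\}$ of length $\frac{2\pi}3$ for each odd $k$. These form two disjoint circles $(1,5,9)$ and $(3,7,11)$, each of length $2\pi$.
\item The squares give an arc $\{k,k+3\}$ of length $\frac\pi2$ for each $k$.
\end{itemize}
By theorem \ref{link_condition} we must show that every injective loop $\gamma$ has length at least $2\pi$. The square arcs are exactly the arcs that change parity, so $\gamma$ contains an even number of them. If there are none, $\gamma$ is one of the three circles above. If there are at least four, they alone have length at least $2\pi$.

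Suppose there are exactly two, $\{p,q\}$ and $\{p',q'\}$, with $p,p'$ even. The rest of $\gamma$ consists of a path $\alpha$ from $p$ to $p'$ in the even circle and a path $\beta$ from $q$ to $q'$ in one of the odd circles. We need their lengths to satisfy $|\alpha|+|\beta|\geqslant\pi$. Since $q=p\pm3$ and $q'=p'\pm3$, we have $p-p'\equiv q-q'\pmod 6$.
\begin{itemize}
\item If $q=q'$, then $p\neq p'$, because the two arcs are different. So $p'=p+6$ and $|\alpha|\geqslant\pi$.
\item If $q\neq q'$, then $q-q'=\pm4$. So $p\neq p'$ and $|\alpha|+|\beta|\geqslant\frac\pi3+\frac{2\pi}3=\pi$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The compact triangle-square complex $X$ is locally CAT(0) by lemma \ref{curvature}. Let $n\in\{1,2,\ldots,\infty\}$. In the tiling $T_n$, the triangles have sides in even directions, each square has a side in an even direction, and the hexagons are translates of the one in $\cP$. So $T_n$ is a $\cP$-tiling, and by lemma \ref{embedding} it embeds isometrically in $\wtl{X}$, with tiles going onto $2$-cells. After the hexagons are cut into triangles, this embeds $F_n$ as a subcomplex of $\wtl{X}$. By lemma \ref{types} these are the required flats.
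\end{proof}

\section{Final remarks}\label{final}

The hexagon is the only bounded region of $F_\infty$, so every automorphism of $F_\infty$ fixes its center. Thus $F_\infty$ is intrinsically aperiodic, and $X$ violates both conjectures stated in the introduction.

The hexagon has to be cut after the gluing. If we used its triangles as tiles, the link would contain the loop $(0,2,5,3)$ of length $\frac{5\pi}{3}$. Also, the gain over \cite{kandybo} lies in the proof and not in the size of the example. After the cut, $X$ has eleven $2$-cells, while Kandybo's first example $X_1$ has nine.

Kandybo showed that $\pi_1(X_1)$ is biautomatic by replacing squares with rhombi. His method applies to $X$ as well.

\begin{prop}
The group $\pi_1(X)$ is biautomatic.
\end{prop}

\begin{proof}
Replace each square by a rhombus with unit sides, keeping the gluing, so that for odd $q$ the arc $\{q,q+3\}$ has length $\frac\pi3$ and the arc $\{q,q-3\}$ has length $\frac{2\pi}3$. This is possible because the arcs of opposite angles of a square differ by a shift by $6$. The new complex is homeomorphic to $X$ and can be cut into unit triangles. A compact locally CAT(0) complex of unit triangles has a biautomatic fundamental group (\cite{gs}, see Theorem 1.1 in \cite{lm}). So it suffices to check the link condition with the new lengths.

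Let $\gamma$ be an injective loop. If it has no rhombus arcs, its length is $2\pi$ as before. Otherwise, each maximal subpath on odd vertices (possibly a single vertex), together with the two adjacent rhombus arcs, has length at least $\pi$. So we may assume that there is only one such subpath, and use the notation of lemma \ref{curvature}. If $q=q'$, then $|\alpha|\geqslant\pi$ and we are done. If $q\neq q'$, then $|\alpha|+|\beta|\geqslant\pi$, and we are done unless both rhombus arcs have length $\frac\pi3$. In that case $p-p'=q-q'=\pm4$, so $|\alpha|$ and $|\beta|$ are both at least $\frac{2\pi}3$, and again $|\gamma|\geqslant2\pi$.
\end{proof}

Our argument does not address the biautomaticity conjecture of \cite{lm} itself, nor the question from \cite{kandybo} of whether $\pi_1(X_2)$ is biautomatic.

\begin{thebibliography}{Kan24}

\bibitem[BH99]{bh}
M. R. Bridson and A. Haefliger, \textit{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

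\bibitem[CL90]{cl}
J. H. Conway and J. C. Lagarias, \textit{Tiling with polyominoes and combinatorial group theory}, J. Combin. Theory Ser. A \textbf{53} (1990), 183--208.

\bibitem[GS90]{gs}
S. M. Gersten and H. B. Short, \textit{Small cancellation theory and automatic groups}, Invent. Math. \textbf{102} (1990), 305--334.

\bibitem[Kan24]{kandybo}
M. Kandybo, \textit{On the biautomaticity of CAT(0) triangle-square groups}, arXiv:2412.02892 (2024).

\bibitem[KP99]{kp}
J. Kari and P. Papasoglu, \textit{Deterministic aperiodic tile sets}, Geom. Funct. Anal. \textbf{9} (1999), 353--369.

\bibitem[LM09]{lm}
R. Levitt and J. McCammond, \textit{Triangles, squares and geodesics}, arXiv:0910.5688 (2009).

\bibitem[Thu90]{thurston}
W. P. Thurston, \textit{Conway's tiling groups}, Amer. Math. Monthly \textbf{97} (1990), 757--773.

\bibitem[Wis96]{wise}
D. T. Wise, \textit{Non-positively curved squared complexes, aperiodic tilings, and non-residually finite groups}, Ph.D. thesis, Princeton University, 1996.

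\end{thebibliography}

\end{document}
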